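\documentclass[12pt, notitlepage]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\qf}[1]{\langle #1\rangle}

\title{R-equivalence on adjoint classical groups over function fields of $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the function field of a curve over a $p$-adic field, where $p=2$ is allowed. For every absolutely simple adjoint classical group $G$ over $F$ we compute $G(F)/R$ from the Tits algebras of $G$. We show that this group is finite and satisfies a local-global principle. It is trivial outside the types ${}^2A_{4m-1}$, ${}^1D_{2m}$ and ${}^2D_n$, and in each of these types its order is unbounded.
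\end{abstract}

\section{Introduction}

Let $p$ be any prime, $k$ a finite extension of $\QQ_p$, and $F$ the function field of a smooth projective geometrically integral curve $X$ over $k$. Let $G$ be an absolutely simple adjoint $F$-group of classical type, trialitarian $D_4$ being excluded. For $p\neq2$, Preeti and Soman (\cite{PS0}, \cite{PS1}) proved that $G(F)/R=(1)$ in type $C_n$, and in types ${}^2A_n$ and $D_n$ under restrictions on the algebra and on the invariants of the hermitian form. The main theorem of \cite{PS1} concerns groups of type ${}^2A_{2n-1}$ over $\QQ_p(t)$ with non-trivial R-equivalence. That paper leaves open the unitary groups whose index is not square-free, and the groups of type ${}^1D_n$ with non-trivial Clifford invariant. Archita and Becher \cite{AB1} have since extended the triviality results in types $C_n$ and $D_n$ to all fields of $u$-invariant at most $8$. They also treat type ${}^1D_n$ when both Clifford components have index at most $2$, and give further examples of type ${}^2A_3$ in \cite{AB2}.

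We determine $G(F)/R$ with no hypothesis on $p$, on the index or on the invariants. Our results are the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item The group $G(F)/R$ is a finite elementary abelian $2$-group.
\item It is trivial unless $G$ is of type ${}^2A_{4m-1}$ $(m\geq1)$, ${}^1D_{2m}$ $(m\geq2)$ or ${}^2D_n$ $(n\geq3)$.
\item For each type in this list, each $F$ and each $r\geq1$, there is a group $G$ of that type over $F$ with $|G(F)/R|\geq2^r$.
\end{enumerate}
\end{theorem}

Let $Z$ be a quadratic \'etale $F$-algebra, with norm $N$ and corestriction $\cor$. For classes $D\in\Br(F)$ and $B\in\Br(Z)$ such that $2D=0$, $\cor B=0$ and $D_Z$ is a multiple of $B$, we define a subquotient of $H^3(F,\QQ/\ZZ(2))$ by
\[
\cR(D,B)=\frac{(F^*\cup D)\cap\cor(Z^*\cup B)}{N(Z^*)\cup D}.
\]

\begin{theorem}\label{formula}
\begin{enumerate}
\item Let $G=\mathbf{PGU}(B,\tau)$, where $B$ has centre $Z$ and even degree, and let $D$ be the discriminant algebra. Then $G(F)/R\simeq\cR(D,B)$.
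\item Let $G=\mathbf{PGO}_+(A,\sigma)$, where $\deg A=2n$, and let $C$ be the Clifford algebra, with centre $Z$. If $n$ is odd, then $G(F)/R\simeq\cR(A,C)$. If $n$ is even, then
\[
G(F)/R\simeq\frac{(Z^*\cup C)\cap\ker(\cor)}{(F^*\cup C)\cap\ker(\cor)}.
\]
\end{enumerate}
\end{theorem}

Let $\Omega_F$ be the set of valuations of $F$, of any rank, which extend the valuation of $k$. We write $F_w$ for the henselization at $w\in\Omega_F$.

\begin{theorem}\label{hasse}
The map $G(F)/R\to\prod_{w\in\Omega_F}G(F_w)/R$ is injective.
\end{theorem}

\begin{remark}
Theorem \ref{main} corrects two statements in the literature. First, Theorem 1.1 of \cite{PS1} asserts non-triviality in type ${}^2A_{2n-1}$ for every $n\geq2$. This is true for even $n$ and false for odd $n$. In the example given there for odd $n$, one has $Z=F(\sqrt p)$ and $D=(b,tp)$. The multiplier $t=(-tp)/(-p)$ is not a reduced norm of $D$, but it lies in $N(Z^*)\Nrd(D)$, so its class is trivial by Corollary \ref{M0}. Second, Theorem 1.1 of the preprint \cite{A} asserts triviality in type ${}^1D_n$ for $p\neq2$. We prove this for odd $n$ by an independent argument, and Example \ref{ex1D} disproves it for every even $n\geq4$. The same example shows that Question 1.2 of \cite{AB1} has a negative answer over $\QQ_p(t)$.
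\end{remark}

The table of known and open cases in \cite{PS1} can now be completed.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Type of $G$} & $G(F)/R$ & {\bf Reference}\\ \hline\hline
${}^1A_n$, ${}^2A_{2m}$, $B_n$ & trivial & \cite{M}\\ \hline
${}^2A_{4m+1}$ & trivial & Section \ref{secA}\\ \hline
${}^2A_{4m-1}$ & finite, of unbounded order & Section \ref{secA}\\ \hline
$C_n$ & trivial & \cite{M}, \cite{PS0}, \cite{PS1}, \cite{AB1}\\ \hline
${}^1D_{2m+1}$ & trivial & Section \ref{secD}\\ \hline
${}^1D_{2m}$, ${}^2D_n$ & finite, of unbounded order & Section \ref{secD}\\ \hline
\end{tabular}
\end{center}

We start from Merkurjev's description of $G(F)/R$ by multipliers \cite{M}. The use of degree $3$ cohomology to detect R-equivalence classes goes back to \cite{BMT}. Corollary \ref{M0} extends Proposition 4.1 of \cite{PS1}, and the first case of Proposition \ref{split} extends Theorem 5.3 of \cite{PS0}. For odd $p$, our descriptions of the multipliers (Propositions \ref{multA} and \ref{multD}) can also be deduced from the injectivity of the Rost invariant (\cite{P}, \cite{PSu2}), and type ${}^1D_{2m+1}$ can be approached through the theorem on reduced norms in \cite{PPS}. Our proofs work for all $p$. They combine the local-global principle of Harbater, Hartmann and Krashen \cite{HHK}, in the form given by Mehmeti \cite{Me}, with towers of extensions along which a given element remains a norm.

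\section{Preliminaries}

The general reference for this section is \cite{KMRT}.

\subsection{Notation}

Finite extensions of $F$ are fields of the same kind as $F$. The letter $K$ denotes an algebraic extension of $F$. Statements about finitely many elements and algebras pass from the finite extensions of $F$ to $K$ by taking a direct limit.

The field $K$ has cohomological dimension at most $3$. Hence $I^4K=0$, the group $I^3K$ is isomorphic to the $2$-torsion subgroup $H^3(K,\mu_2)$ of $H^3(K,\QQ/\ZZ(2))$, and corestriction maps onto $H^3(K,\mu_2)$ are surjective. We write Brauer groups additively and use the same letter for an algebra and its class. The group $\Nrd(\gamma)$ of reduced norms of a class $\gamma$ is generated by the norms from its finite splitting fields. Over a product of fields, conditions on the index refer to each factor. We often omit scalar extension from the notation.

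\subsection{Invariants of involutions}\label{inv}

In the \emph{unitary case} we are given $(B,\tau)$ of degree $2n$ with centre $Z=K[\sqrt d]$. Its discriminant algebra $D$ satisfies
\[ 2D=0,\qquad D_Z=nB,\qquad \cor B=0. \]
For a hermitian form $h$ we write $D(h)$ for the class attached to the adjoint involution. It is additive in $h$ and vanishes on hyperbolic forms. This can be checked over the function field of the Weil transfer of the Severi--Brauer variety of $B$, into whose Brauer group $\Br(K)$ injects (Corollary 2.12, \cite{MT}). If $Q$ is a quaternion $K$-algebra, the product of the canonical involutions on $Q\otimes Z$ has discriminant algebra $Q$, and the elements of $N(Z^*)\Nrd(Q)$ are multipliers.

In the \emph{orthogonal case} we are given $(A,\sigma)$ of degree $2n$ and discriminant $d$. Its Clifford algebra $C$ has centre $Z=K[\sqrt d]$, and
\[
2C=A_Z,\ \ \cor C=0\quad(n\text{ odd}),\qquad\qquad 2C=0,\ \ \cor C=A\quad(n\text{ even}).
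\]
If $\sigma$ is hyperbolic, then $Z$ and one component of $C$ are split. For forms of trivial discriminant, the class of a component in $\Br(K)/\{0,A\}$ is additive, as one sees by splitting $A$ generically. An involution of degree $4$ and trivial discriminant is the product of the canonical involutions of its Clifford components $Q_1,Q_2$, and the elements of $\Nrd(Q_1)\Nrd(Q_2)$ are multipliers.

\subsection{Multipliers}

Let $M(K)\subset K^*$ be the group of multipliers of proper similitudes over $K$. Let $\Hyp(K)$ be the group generated by the norms from the finite extensions of $K$ over which the involution is hyperbolic. Put $M_0(K)=N(Z_K^*)\Hyp(K)$ in the unitary case, and $M_0(K)=K^{*2}\Hyp(K)$ for involutions of the first kind. For $L/K$ finite we have $N_{L/K}(M_0(L))\subset M_0(K)$.

Suppose that the involution is adjoint to $h$. Let $G(h)$ be the group of those $\lambda\in K^*$ for which $\qf{1,-\lambda}h$ is hyperbolic. Then $N_{L/K}(G(h_L))\subset G(h)$ (12.21, \cite{KMRT}). In the unitary case $M(K)=G(h)$. In the orthogonal case $M(K)=G(h)\cap N(Z^*)$ (13.38, \cite{KMRT}), and for $\lambda\in N(Z^*)$ the form $\qf{1,-\lambda}h$ has trivial discriminant and Clifford components $0$ and $A$.

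\section{Some known results}

\begin{theorem}[Theorem 1 and \S2, \cite{M}]\label{merk}
There is a natural isomorphism $G(K)/R\simeq M(K)/M_0(K)$. This group is trivial in types ${}^1A_n$, ${}^2A_{2m}$, $B_n$ and $C_{2m+1}$.
\end{theorem}

The next theorem comes from the computation of the Rost invariant on the centre.

\begin{theorem}[\S1, \cite{MPT}]\label{mpt}
Let $\lambda\in M(K)$. In the unitary case, $\lambda\cup D\in\cor(Z^*\cup B)$. In the orthogonal case, $\lambda=N(y)$ for some $y\in Z^*$ with $\cor(y\cup C)\in K^*\cup A$.
\end{theorem}

\begin{theorem}[\S4, \cite{BP}]\label{bp}
Let $h$ be a hermitian form of even rank over a division algebra with involution, over a field of characteristic $0$ and cohomological dimension at most $2$. Then $h$ is hyperbolic if it is symplectic, or unitary with split discriminant algebra, or orthogonal with trivial discriminant and a split Clifford component.
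\end{theorem}

\begin{theorem}[\cite{Be}]\label{berhuy}
Let $g$ be a skew-hermitian form over a quaternion division $K$-algebra $Q$. Let $q$ be the corresponding quadratic form over the function field $K(Q)$ of the conic of $Q$. If $q\in I^4K(Q)$, then $g$ is hyperbolic.
\end{theorem}

Indeed, Berhuy's invariants $e_{i,Q}(g)$ form a complete system. They vanish for $i\leq3$ because the $e_i(q)$ do, and for $i\geq4$ because $K$ has cohomological dimension at most $3$.

\begin{theorem}[\cite{Sa}, \cite{PSu1}]\label{perind}
A class $\gamma\in\Br(K)$ with $2\gamma=0$ has index at most $4$.
\end{theorem}

Such a class has an Albert form $\phi$, whose similarity factors form the group $K^{*2}\Nrd(\gamma)$ (16.6, \cite{KMRT}). As $I^4K=0$, it follows that
\begin{equation}\label{kernel}
\lambda\cup\gamma=0\iff\lambda\in K^{*2}\Nrd(\gamma)\qquad\text{when }2\gamma=0.
\end{equation}

\begin{theorem}[Corollary 3.18, \cite{Me}]\label{lgp}
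Let $Y$ be a projective homogeneous variety under a rational connected reductive $F$-group. If $Y(F_w)\neq\emptyset$ for all $w\in\Omega_F$, then $Y(F)\neq\emptyset$.
\end{theorem}

In \cite{Me} the hypothesis concerns the completions at the rank one valuations which extend the valuation of $k$ or are trivial on $k$. A valuation of the latter kind has the same henselization as its composite with the $p$-adic valuation of its residue field. So our hypothesis implies that of \cite{Me}.

The theorem remains true over $K$. Suppose that $Y(K)=\emptyset$. For each large finite subextension $L$, the set of $w\in\Omega_L$ with $Y(L_w)=\emptyset$ is non-empty. It is compact in the constructible topology, since the existence of a root by Hensel's lemma is an open condition on $w$. A point of the inverse limit of these sets is a valuation $w$ with $Y(K_w)=\emptyset$. In particular, the local-global principle holds over $K$ for the isotropy of quadratic forms of dimension at least $3$.

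\begin{corollary}\label{lgpM}
In the unitary and orthogonal cases, an element $\lambda\in F^*$ which lies in $M(F_w)$ for all $w\in\Omega_F$ lies in $M(F)$.
\end{corollary}

\begin{proof}
Unitary and special orthogonal groups are rational. In the unitary case we apply Theorem \ref{lgp} to the variety of totally isotropic subspaces of half dimension of $\qf{1,-\lambda}h$. In the orthogonal case we first get $\lambda\in N(Z^*)$, using a conic. The analogous variety then has two components, corresponding to the Clifford components $0$ and $A$, and a point on either of them splits the corresponding algebra. Let $Y$ be the first. If $A$ is not split over $F_w$, the local point must lie on $Y$. If $A$ is split over $F_w$, both components have local points. So Theorem \ref{lgp} applies to $Y$.
\end{proof}

\section{Henselian fields}

In this section $K=F_w$ for some $w\in\Omega_F$. We denote the residue field by $\kappa$, the value group by $\Gamma$ and the group of principal units by $U^1$. Either $\kappa$ is algebraic over $\mathbb F_p$, or $\Gamma=\ZZ$ and $\kappa$ is a global function field. In the second case we call $w$ \emph{divisorial}. The maximal unramified extension $K^{nr}$ is algebraic over $Fk^{nr}$, so it is a $C_2$-field by Lang's theorems. We call a Brauer class \emph{tame} if $K^{nr}$ splits it, and \emph{wild} otherwise.

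\begin{lemma}\label{decomp}
Let $p=2$. An anisotropic quadratic form $q$ over $K$ can be written as $q_0\perp q_1$, where $q_0$ is a sum of scalar multiples of norm forms of unramified quadratic extensions and $q_1$ is anisotropic over $K^{nr}$. If $\dim q_1=4$, then $q_1$ represents every class of $K^*/U^1$, and $q_0=0$.
\end{lemma}

\begin{proof}
Put $b(x,y)=q(x+y)-q(x)-q(y)$. Hensel's lemma gives $2w(b(x,y))\geq w(q(x))+w(q(y))$ for non-zero $x,y$. If equality holds, then $x$ and $y$ span a plane similar to $S^2+ST+cT^2$ with $c$ a unit. This is an unramified norm form, and we split it off. We arrive at a form $q_1$ for which the inequality is always strict.

Let $e_1=1,e_2,\dots$ be a basis of a finite unramified extension lifting a basis of the residue extension. The residues of the $e_i^2$ also form a basis, by separability. For $x=\sum e_ix_i\neq0$, the element $q_1(x)$ differs from $\sum e_i^2q_1(x_i)$ by terms of value greater than $\min_i w(q_1(x_i))$. Hence $q_1(x)\neq0$, and $q_1(x)\in q_1(x_1)U^1$ if $q_1(x)\in K$.

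If $\dim q_1=4$, then $q_1$ is universal over $K^{nr}$, so it represents every class of $K^*/U^1$ over $K$. Principal units are norms from unramified extensions. So $q$ would be isotropic if $q_0\neq0$.
\end{proof}

\begin{lemma}\label{wild}
Let $p=2$ and let $\gamma\in\Br(K)$ be wild.
\begin{enumerate}
\item If $2\gamma=0$, then $\ind\gamma=2$ and $U^1\cup\gamma=H^3(K,\mu_2)$.
\item If $\ind(2\gamma)=2$, then $\ind\gamma=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q\in I^2K$ be anisotropic with Clifford invariant $\gamma$. Its anisotropic part over $K^{nr}$ has dimension $4$. By Lemma \ref{decomp}, $\dim q=4$. So $\gamma$ is a quaternion algebra and $q$ is similar to its norm form $n_\gamma$. For $\xi\in I^3K$, the same argument applies to the Witt class $n_\gamma-\xi$ and gives $\xi=\qf{1,-\lambda}n_\gamma$. Multiplying $\lambda$ by a value of $n_\gamma$, we may take $\lambda\in U^1$.

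(2) Let $L$ be a quadratic splitting field of $2\gamma$. If $2\gamma$ is tame we choose $L$ unramified, by applying Lemma \ref{decomp} to its norm form. In either case $\gamma_L$ is wild, and (1) applies to it.
\end{proof}

\begin{lemma}\label{nondiv}
Suppose that $w$ is not divisorial. Then index and exponent agree for $2$-primary classes in $\Br(K)$, and $K^*\cup\gamma=H^3(K,\mu_2)$ for every $\gamma$ of order $2$.
\end{lemma}

\begin{proof}
There is at most one unramified quadratic extension $K(\sqrt u)$, and all units are norms from it. Put $u=1$ if there is none. As $\Gamma$ has rational rank at most $2$, there are $s,t\in K^*$ whose values generate $\Gamma/2\Gamma$.

If $p$ is odd, then $u,s,t$ generate $K^*/K^{*2}$. So $(u)\cup(s)\cup(t)$ generates $H^3(K,\mu_2)$, and $\gamma$ is of the form $(u,s')$ or $(su^i,tu^j)$. If $p=2$, Lemma \ref{decomp} shows that the Witt classes killed by $K^{nr}$ are multiples of $\qf{1,-u}$. So $H^3(K,\mu_2)=(u)\cup H^2(K,\mu_2)$ has the same generator, and $\gamma$ is either wild or of the form $(u,s')$.

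If $\gamma=(u,s')$, then $w(s')\notin2\Gamma$ and we may take $s=s'$. Using Lemma \ref{wild} for the wild classes when $p=2$, we find in all cases that $\ind\gamma=2$ and $K^*\cup\gamma=H^3(K,\mu_2)$. The same holds over finite extensions of $K$, so the assertion on the index follows by induction on the exponent.
\end{proof}

For the rest of the section $w$ is divisorial, with uniformizer $\pi$. We use the following standard facts. A tame class is uniquely of the form $\gamma=\beta+(\psi,\pi)$, with $\beta\in\Br(\kappa)$ and $\psi\in H^1(\kappa,\QQ/\ZZ)$. It is called unramified if $\psi=0$. If $\beta_\psi$ is the restriction of $\beta$ to the cyclic extension defined by $\psi$, then (\S5, \cite{JW})
\begin{equation}\label{tame}
\ind\gamma=\operatorname{ord}(\psi)\ind(\beta_\psi),\qquad w(\Nrd(\gamma))=\ind(\beta_\psi)\ZZ.
\end{equation}
For odd $p$ every $2$-primary class is tame. Over $\kappa$, index equals exponent and reduced norms are surjective. So every unit of $K$ is a reduced norm of every unramified class. Finally, $\beta\mapsto\pi\cup\beta$ is an isomorphism $\Br(\kappa)\to H^3(K,\QQ/\ZZ(2))$ (\S1, \cite{K}).

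\begin{lemma}\label{ram}
Let $Z/K$ be a quadratic field extension which is not unramified.
\begin{enumerate}
\item The corestriction is injective on $H^3(Z,\mu_2)$.
\item A tame class $B\in\Br(Z)$ with $\cor B=0$ equals $Q_Z$ for a tame quaternion $K$-algebra $Q$. For odd $p$ we may take $Q$ unramified.
\item If $p=2$, then $Z$ splits some wild class of $\Br(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Either $Z/K$ is totally ramified, or $p=2$ and the residue field of $Z$ is $\kappa^{1/2}$. In the second case $\Br(\kappa)\to\Br(\kappa^{1/2})$ is surjective, and its kernel is the $2$-torsion subgroup.

In both cases $Z$ kills the classes $\pi\cup\beta$ with $2\beta=0$. This proves (1), since the kernel of corestriction is the image of restriction. For (2), write $B=\beta_Z+(\psi,\pi_Z)$ with $\beta$ and $\psi$ defined over $\kappa$. In the first case $\cor B=2\beta+(\psi,N\pi_Z)$, and we take $Q=\beta$. In the second case we choose $\pi_Z=\pi$. Then $\cor B=2\beta+(2\psi,\pi)$, and we take $Q=(\psi,\pi)$. For (3), write $Z=K(\sqrt d)$. Let $f$ be a unit with non-square residue in the first case, and $f=\pi$ in the second. Then $f$ is not a norm from $ZK^{nr}$ to $K^{nr}$, so $(d,f)$ is wild.
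\end{proof}

Now let $Z/K$ be an unramified quadratic field extension, with residue field $\bar Z$. Let $\Delta$ be a division algebra with a unitary $Z/K$-involution, and let $v_\Delta$ be its valuation with value group $\ZZ$. Any hermitian form over $\Delta$ can be written as $g=\qf{a_1,\dots,a_r}$ with $v_\Delta(a_i)\in\{0,1\}$. Let $r_0$ and $r_1$ be the numbers of entries of value $0$ and $1$. The matrices $(x_{ij})$ with $2v_\Delta(x_{ij})\geq v_\Delta(a_j)-v_\Delta(a_i)$ form a hereditary order $\Lambda$, which is stable under the adjoint involution $\tau_g$. Its quotient by the radical is $\bar\Lambda=M_{r_0}(\bar\Delta)\times M_{r_1}(\bar\Delta)$. On each factor $\tau_g$ induces a unitary involution, adjoint to a \emph{residue form} of $g$.

\begin{lemma}\label{residue}
Suppose that $r_0$ and $r_1$ are even. Then $g$ is hyperbolic under either of the following conditions.
\begin{enumerate}
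\item Both residue forms have trivial discriminant.
\item The form $g$ is hyperbolic over $F_{w'}$ whenever $w'$ is the composite of $w$ with a place of $\kappa$ which does not split in $\bar Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Special unitary groups over global function fields have trivial $H^1$ \cite{Ha}. So the residue forms are hyperbolic, and there is an idempotent $\bar e\in\bar\Lambda$ with $\tau_g(\bar e)=1-\bar e$. Lift it to $y\in\Lambda$, and choose an integer $z$ of $Z$ of trace $1$. Then $x=y-z(y+\tau_g(y)-1)$ lifts $\bar e$, and $\tau_g(x)=1-x$. The finite commutative algebra $\mathcal O_K[x]$ contains a unique idempotent $e$ lifting $\bar e$. By uniqueness $\tau_g(e)=1-e$, so $g$ is hyperbolic.

(2) Let $v$ be such a place and $K'=F_{w'}$. With respect to $w$, the extension $K'/K$ is unramified, and its residue field is the henselization $\kappa_v$. So $\Lambda'=\Lambda\otimes\mathcal O_{K'}$ is hereditary, where $\mathcal O_{K'}$ is the ring of $w$. Let $I$ be a right ideal of $M_r(\Delta)\otimes K'$ with $I=I^\perp$. The lattice $\Lambda'/(I\cap\Lambda')$ is projective, so $I$ is generated by an idempotent $e\in\Lambda'$. The equality $I=I^\perp$ means that
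\[ \tau_g(e)e=0,\qquad (1-e)(1-\tau_g(e))=0. \]
These identities pass to $\bar\Lambda\otimes_\kappa\kappa_v$, so the residue forms are hyperbolic at all places above $v$. The centre of $\bar\Delta$ is generated by $\bar Z$ over the fixed field of each residue involution. Hence the discriminants of the residue forms are norms at every place, and (1) holds by the Hasse norm theorem.
\end{proof}

\section{Towers of extensions and groups of type $C_n$}

The field $F$ has only countably many divisorial valuations $w_1,w_2,\dots$. Indeed, each of them appears after finitely many blow-ups of closed points on a regular model of $X$ over $\mathcal O_k$. Let $F=L_0\subset L_1\subset\cdots$ be finite extensions. We call this tower \emph{ramified} if, for all $i$, every valuation of $L_{i+1}$ above one of $w_1,\dots,w_i$ has even ramification index over $L_i$.

\begin{lemma}\label{tower}
Let $(L_i)$ be a ramified tower, $Z$ an \'etale $F$-algebra, and $\gamma\in\Br(Z)$ a class killed by $2^r$. Then the index of $\gamma$ over $Z\otimes L_i$ divides $2^r$ for large $i$.
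\end{lemma}

\begin{proof}
Let $K$ be a finite extension of $\bigcup L_i$. By induction on $r$, it suffices to show that every $\gamma\in\Br(K)$ of order $2$ has index $2$. This means that its Albert form is isotropic, so it can be checked over each $K_w$. Let $\gamma$ be defined, and of order $2$, over a finite extension $L\subset K$ of $F$. By Lemmas \ref{wild} and \ref{nondiv}, we may assume that $w$ is divisorial on $L$ and that $\gamma=\beta+(\psi,\pi)$ over $L_w$, with $2\psi=0$. The field $K_w$ contains a finite extension of $L_w$ of even ramification index. There $\gamma$ is unramified, and so has index at most $2$.
\end{proof}

For involutions of the first kind, the next proposition overlaps with \cite{PS0}, \cite{PS1} and \cite{AB1}.

\begin{proposition}\label{split}
We have $M_0(F)=F^*$ in each of the following cases:
\begin{enumerate}
\item the involution is unitary of degree $2n$, and $D=0$;
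\item it is symplectic of degree $2n$, and $n$ is even;
\item it is orthogonal of degree $2n$, and $Z$ and one component of $C$ are split.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a finite extension $L/F$ \emph{bad} if some $\mu\in L^*$ is not in $M_0(L)$. In case (1), $Z\otimes L$ is then a field. If $\mu$ is, up to a square, a product of norms from finite extensions of $L$, then one of these extensions is bad. This gives three ways of extending a bad field $L$.

(a) Every extension of $L$ of odd degree is bad.

(b) Any $3$-fold Pfister form over $L$ is isotropic over some bad extension. Indeed, it represents $\mu$, because $I^4L=0$. If it is anisotropic, then $\mu$ is a norm from a quadratic subfield of the corresponding octonion algebra, and this subfield splits the form.

(c) Let $T$ be a finite set of divisorial valuations of $L$. There is a bad extension in which all ramification indices above $T$ are even. Indeed, after multiplying $\mu$ by a square, we have $w(\mu)\in\{1,2\}$ for $w\in T$. The roots of $t^4+\mu$ have value $1/4$ or $1/2$, and $\mu$ is a product of norms of such roots.

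Suppose that $F$ is bad. By (a) we may assume that the underlying algebra is $2$-primary. Its class is killed by $n$: this follows from $D_Z=nB$ in case (1), from $2C=A_Z$ in case (3) with $n$ odd, and is clear otherwise. By (c) and Lemma \ref{tower}, its index divides $n$ over some bad field $L_0$.

Choose a countable subfield $E_0\subset L_0$ over which the algebra with involution is defined, satisfies the hypothesis, and has index dividing $n$. Using (a), (b) and a diagonal enumeration, we construct bad fields $L_0\subset L_1\subset\cdots$ and increasing countable subfields $E_i\subset L_i$ with the following property. Every polynomial of odd degree over some $E_i$ has a root, and every $3$-fold Pfister form over some $E_i$ has a non-trivial zero, over a later $E_j$. The field $E=\bigcup E_i$ has a pro-$2$ absolute Galois group, and $H^3(E,\mu_2)=0$. So its cohomological dimension is at most $2$. By Theorem \ref{bp} the involution is hyperbolic over $E$, and hence over some $L_i$. This contradicts the badness of $L_i$.
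\end{proof}

Together with Theorem \ref{merk}, this recovers the triviality of $G(F)/R$ in type $C_n$.

\begin{corollary}\label{M0}
In the unitary case,
\[ M_0(K)=N(Z^*)\Nrd(D)=\{\lambda\in K^*:\lambda\cup D\in N(Z^*)\cup D\}. \]
In the orthogonal case, $M_0(K)=K^{*2}N(\Nrd(C))$.
\end{corollary}

\begin{proof}
An extension which makes the involution hyperbolic splits $D$ (unless it contains $Z$), respectively splits $Z$ and a component of $C$. Conversely, a finite extension $L$ with this splitting property has $M_0(L)=L^*$ by Proposition \ref{split}. So its norms lie in $M_0(K)$. The second equality in the unitary case follows from (\ref{kernel}).
\end{proof}

\section{Finiteness and groups of type $A_3=D_3$}

\begin{proposition}\label{finite}
The groups on the right-hand sides in Theorem \ref{formula} are finite.
\end{proposition}

\begin{proof}
Choose a dense open set $U\subset X$ over which $Z$ extends to an \'etale double cover $U'$ and the algebras extend to Azumaya algebras. The \'etale cohomology groups of $U$ and $U'$ with coefficients $\mu_2$ are finite. So $\operatorname{Pic}/2$ is finite for both curves, and only finitely many classes in $H^3(F,\mu_2)$ and $H^3(Z,\mu_2)$ are unramified on them. Residues at closed points commute with corestriction. Also, the Brauer group of a $p$-adic field has one element of order $2$, and corestriction is injective on it.

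Let $\xi=\lambda\cup D=\cor(y\cup B)$. If $P\in U$ is inert in $U'$, then $B$ specializes to $0$ above $P$, because $\cor B=0$. So if $\xi$ has a non-zero residue at $P$, then $P$ splits and $D(P)\neq0$. Choose once and for all a point $P'$ above each split point $P$. Let $E(\xi)$ be the sum of the $P'$ over the points where $\xi$ has a non-zero residue. Modulo $2$ this is additive in $\xi$. For $\xi$ in a subgroup of finite index, $E(\xi)$ is therefore the divisor on $U'$ of some $z\in Z^*$, modulo $2$. Then $\xi-N(z)\cup D$ is unramified on $U$. Hence $\cR(D,B)$ is finite, and so is $\cR(A,C)$ for odd $n$.

For even $n$, let $\xi=y\cup C$ with $\cor\xi=0$. Its residues vanish above inert points, and agree at the two points above a split point. Let $E(\xi)$ be the sum of the points of $U$ above which they are non-zero. For $\xi$ in a subgroup of finite index, this is the divisor of some $f\in F^*$, modulo $2$. Then $\xi-f\cup C$ is unramified on $U'$, and finiteness follows.
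\end{proof}

\begin{lemma}\label{ind2}
In the orthogonal case, suppose that $\ind A\leq2$ over $K$. If $y\in Z^*$ and $\cor(y\cup C)\in K^*\cup A$, then $N(y)\in M(K)$.
\end{lemma}

\begin{proof}
Put $\lambda=N(y)$. Let $L=K$ if $A$ is split, and otherwise let $L$ be the function field of the associated conic. Over $L$ the involution is adjoint to a quadratic form $q$. Its Witt class is $q'+\qf{1,-d}$ with $q'\in I^2L$, and $C$ is the image of the Clifford invariant $e_2(q')$. So $\qf{1,-\lambda}q=\qf{1,-\lambda}q'$ lies in $I^3L$, and its invariant in $H^3(L,\mu_2)$ is $\lambda\cup e_2(q')=\cor(y\cup C)_L=0$. We conclude by Theorem \ref{berhuy}, or by $I^4K=0$ if $A$ is split.
\end{proof}

In the unitary case, Theorem \ref{mpt} and Corollary \ref{M0} give an injection
\begin{equation}\label{rhoA}
M(F)/M_0(F)\longrightarrow\cR(D,B),\qquad\lambda\longmapsto\lambda\cup D.
\end{equation}
In the orthogonal case, Corollary \ref{M0} and Hilbert's Theorem 90 show that
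\begin{equation}\label{h90}
N(y)\in M_0(F)\iff y\in F^*Z^{*2}\Nrd(C).
\end{equation}
For odd $n$ we have $\ind A\leq2$, $\cor(F^*\cup C)=0$ and $\cor(Z^{*2}\cup C)=N(Z^*)\cup A$. So Theorem \ref{mpt} and Lemma \ref{ind2} give a surjection
\begin{equation}\label{rhoD}
M(F)/M_0(F)\longrightarrow\cR(A,C),\qquad N(y)\longmapsto\cor(y\cup C).
\end{equation}

\begin{lemma}\label{deg4}
Let $Z$ be a quadratic \'etale $K$-algebra, and let $B$ be an Azumaya $Z$-algebra of degree $4$ with $\cor B=0$.
\begin{enumerate}
\item For every unitary involution on $B$, we have $M(K)=\{\lambda:\lambda\cup D\in\cor(Z^*\cup B)\}$.
\item If $\cor(y\cup B)=0$, then $N(y)\in K^{*2}N(\Nrd(B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K=F$. Unitary involutions $\tau$ exist since $\cor B=0$. By (\S15.D, \cite{KMRT}), $G=\mathbf{PGU}(B,\tau)$ is isomorphic to $\mathbf{PGO}_+(D,\sigma)$ for an orthogonal involution $\sigma$ of degree $6$ with Clifford algebra $B$. Thus $G(F)/R$ injects into the finite group $\cR(D,B)$ by (\ref{rhoA}), and surjects onto it by (\ref{rhoD}). Both maps are therefore bijective. The surjectivity of the first is (1). The injectivity of the second, with Lemma \ref{ind2}, gives (2).
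\end{proof}

\section{Adjoint groups of type ${}^2A_n$}\label{secA}

\begin{proposition}\label{multA}
In the unitary case, if $\lambda\in F^*$ and $\lambda\cup D\in\cor(Z^*\cup B)$, then $\lambda\in M(F)$.
\end{proposition}

\begin{proof}
By the norm principle we may pass to an extension of odd degree, and so assume that $B$ is $2$-primary. By Corollary \ref{lgpM} we may work over $K=F_w$, and we may assume that $Z$ is a field over $K$. Let the involution be adjoint to a form $h$ over a division algebra $\Delta$, and put $V=\cor(Z^*\cup\Delta)$. If $V=0$, then $\lambda\in M_0(K)$ by Corollary \ref{M0}. In particular we may assume that $\Delta\neq Z$.

\medskip\noindent{\bf Case 1.} \emph{Either $w$ is not divisorial, or $p=2$ and $\Delta$ is wild of exponent $2$.}

Let $\deg\Delta=2m$. Then $Z^*\cup m\Delta=H^3(Z,\mu_2)$, by Lemmas \ref{wild} and \ref{nondiv}. A form $h_1$ of rank one has $D(h_1)_Z=m\Delta$. Hence
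\[ N(Z^*)\cup D(h_1)=\cor(Z^*\cup m\Delta)=H^3(K,\mu_2), \]
and $G(h_1)=K^*$ by Corollary \ref{M0}. Diagonalizing $h$, we get $G(h)=K^*$.

\medskip
In the remaining cases $w$ is divisorial.

\medskip\noindent{\bf Case 2.} \emph{The extension $Z/K$ is unramified.}

The ramification index $e$ of $\Delta$ is a power of $2$. Suppose that $e=1$, so that $[\bar\Delta:\bar Z]=(\deg\Delta)^2$. Finite extensions of a global function field are simple, so the subfields of $\bar\Delta$ have degree at most $\deg\Delta$ over $\bar Z$. This forces the centre of $\bar\Delta$ to be $\bar Z$. Thus $\Delta$ is unramified, and $V$ is generated by $\pi\cup\cor\Delta=0$.

Suppose that $e$ is even. Then $v_\Delta(\lambda)$ is even, so both residue forms of $g=\qf{1,-\lambda}h$ have even rank. We have already treated the non-divisorial valuations, so $g$ satisfies condition (2) of Lemma \ref{residue}. Hence $\lambda\in G(h)$.

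If $\Delta$ is wild, it stays non-split over the fields $F_{w'}$ of that lemma. By Case 1 the argument then applies to every $\lambda\in K^*$, so $G(h)=K^*$.

\medskip\noindent{\bf Case 3.} \emph{The extension $Z/K$ is not unramified, and $\Delta$ is tame.}

Write $\Delta=Q_Z$ as in Lemma \ref{ram}. If $h$ has odd rank, then $D_Z=\Delta$. So $V=N(Z^*)\cup D$, and $\lambda\in M_0(K)$.

Suppose that $h$ has even rank, so that $D_Z=0$. We claim that $D=Q_1+Q_2$ for quaternion algebras $Q_i$ with $(Q_i)_Z=\Delta$. For $p=2$, take $Q_1=Q$ if $D$ is wild. If $D$ is tame, let $Q_1$ be the sum of $Q$ and a wild class split by $Z$. In both cases $Q_1$ and $D-Q_1$ have index $2$, by Lemma \ref{wild}. For odd $p$, write $Z=K(\sqrt\pi)$ and $D=(\chi,\pi)$, and take $Q$ unramified. By weak approximation there is a quadratic character $\chi_1$ of $\kappa$ such that $\chi_1$ and $\chi_1+\chi$ are non-trivial at every place where $Q\in\Br(\kappa)$ is non-split. By (\ref{tame}) we may take $Q_1=Q+(\chi_1,\pi)$.

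Let $h_i$ be a form of rank one with $D(h_i)=Q_i$, and put $h'=h_1\perp h_2$. Then $D(h\perp-h')=0$, so $\lambda\in G(h\perp-h')$ by Proposition \ref{split}. Also $\lambda\in G(h')$ by Lemma \ref{deg4}. Hence $\lambda\in G(h)$.

\medskip\noindent{\bf Case 4.} \emph{We have $p=2$, and $\Delta$ is wild.}

We prove that $G(h)=K^*$, by induction on the exponent $2m$ of $\Delta$. By Cases 1 and 2 we may assume that $m\geq2$ and that $Z/K$ is not unramified. The class $m\Delta$ has index $2$, by Lemma \ref{wild} or Lemma \ref{ram}.

Let $m=2$. Then $\deg\Delta=4$ by Lemma \ref{wild}. We claim that $Z^*\cup\Delta$ contains $H^3(Z,\mu_2)$. If $2\Delta$ is wild, this follows from the same lemma. Suppose that $2\Delta$ is tame. The Brauer group and the character group of a global field of characteristic $2$ are $2$-divisible. So $\Delta=\gamma+\gamma'$, with $\gamma$ wild of order $2$ and $\gamma'$ tame. For the principal units $U^1$ of $Z$ we have $U^1\cup\gamma'=0$ and $U^1\cup\gamma=H^3(Z,\mu_2)$, which proves the claim. Thus $V\supset H^3(K,\mu_2)$. Lemma \ref{deg4} gives $G(h_1)=K^*$ for all forms of rank one, and hence $G(h)=K^*$.

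Let $m\geq4$. By Albert's descent theorem (2.22, \cite{KMRT}), $m\Delta=Q_Z$ for a quaternion $K$-algebra $Q$. Let $\mu\in K^*$. The class $\mu\cup Q_Z$ has zero corestriction, so it vanishes by Lemma \ref{ram}. Hence $\mu=\Nrd(x_1+x_2\sqrt d)$ with $x_i\in Q$. We can write $x_1+x_2\sqrt d$ as the product of an element of $Q^*$ and an element $\alpha+x\sqrt d$, with $\alpha\in K$ and $x\in Q$ pure. This is clear if $x_1=0$. Otherwise $x=x_1^{-1}x_2$ is pure, because $\Nrd(1+x\sqrt d)\in K$. It follows that $\mu$ is a product of norms from quadratic extensions $L/K$ such that $LZ$ is a maximal subfield of $Q_Z$.

For such an $L$, the class $\Delta_{LZ}$ has exponent $m\geq4$, and it is still wild. If $LZ/L$ is not unramified, this follows from Lemma \ref{ram}(2). If $LZ/L$ is unramified, so is $LZ/Z$, as one sees by comparing separable residue degrees. By induction $G(h_L)=L^*$, and the norm principle gives $\mu\in G(h)$.
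\end{proof}

\noindent{\bf Proof of Theorem \ref{formula}(1):} The injection (\ref{rhoA}) is surjective by Proposition \ref{multA}.\qed

\begin{corollary}\label{Aodd}
If $G$ is of type ${}^2A_{2n-1}$ with $n$ odd, then $G(F)/R=(1)$.
\end{corollary}

\begin{proof}
If $\xi=\cor(y\cup B)$ is killed by $2$, then $\xi=n\xi=\cor(y\cup D_Z)=N(y)\cup D$. So $\cR(D,B)=0$.
\end{proof}

All our examples are built from the following elements.

\begin{lemma}\label{data}
Let $r\geq1$ and $x\in F\setminus k$. There are $\lambda_1,\dots,\lambda_r,a,b,c\in F^*$ and distinct divisorial valuations $w_1,\dots,w_r$ with the following properties.
\begin{enumerate}
\item The integer $w_i(\lambda_i)$ is odd.
\item If $w\in\Omega_F$ and $\lambda_i\notin F_w^{*2}$, then $w(x)\geq0$, and $-1$ and all $\lambda_j$ with $j\neq i$ are squares in $F_w$.
\item Over each $F_{w_i}$, the elements $\sqrt b$ and $\sqrt c$ generate an unramified extension of degree $4$, and $(a,b)$ and $(a,c)$ are unramified. The class $(a,b)$ is not split by $\sqrt c$, and $(a,c)$ is split neither by $\sqrt b$ nor by $\sqrt{bc}$.
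\item The elements $a,b,c,\lambda_i$ are local squares at the poles of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose units $u_i\in\mathcal O_k^*$ with distinct squares such that $x^2+u_i^2$ has only simple zeros on $X$. Put $\lambda_i=1+\epsilon/(x^2+u_i^2)$, where $\epsilon\in k^*$ is so small that $w(\epsilon/4)$ exceeds $w(4)$ and all $w(u_i^2-u_j^2)$ with $i\neq j$. If $\lambda_i\notin F_w^{*2}$, then $w(x^2+u_i^2)\geq w(\epsilon/4)$, and (2) follows.

Take a regular model on which the divisor of $\lambda_i$ and the special fibre together have normal crossings. The closure of a simple pole of $\lambda_i$ meets a component of the special fibre. Either this component, or the exceptional curve of the blow-up of the intersection point, gives a valuation $w_i$ satisfying (1). The $w_i$ are distinct by (2).

Choose a biquadratic Galois extension of the residue field of $w_i$, and three unramified places whose Frobenius elements are the three non-trivial automorphisms. We require that $\sqrt b,\sqrt c$ generate the unramified lift of this extension, and that $a$ be a unit whose residue has odd value at the three places. This gives (3). Weak approximation provides $a,b,c$ satisfying these conditions and (4).
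\end{proof}

Put $\lambda=\lambda_1\cdots\lambda_r$. Let $S$ be the set of $w\in\Omega_F$ at which some $\lambda_i$ is not a square. Suppose that $G$ satisfies
\begin{equation}\label{test}
\lambda\in M(F_w)\ \text{ for all }w\in S,\qquad w_i(M_0(F_{w_i}))\subset2\ZZ\ \text{ for all }i.
\end{equation}
Where $\lambda_i$ is not a square, it equals $\lambda$ up to a square. So $\lambda_i\in M(F)$ by Corollary \ref{lgpM}. Hence $(w_1,\dots,w_r)$ induces a surjection $G(F)/R\to(\ZZ/2)^r$.

\begin{example}\label{exA}
Let $Z=F(\sqrt c)$, $Q_1=(a,\lambda)$ and $Q_2=(a,c\lambda)$. Over $(Q_1)_Z\simeq(Q_2)_Z$ take unitary forms $h_i$ of rank one with $D(h_i)=Q_i$. Let $h$ be the sum of $h_1\perp h_2$ and $m-1$ hyperbolic planes. The corresponding group has type ${}^2A_{4m-1}$, and $D=(a,c)$.

For $w\in S$, the element $-1$ is a square in $F_w$. So $\lambda$ lies in $\Nrd(Q_1)$ and in $N(Z^*)\Nrd(Q_2)$ over $F_w$, and hence in $M(F_w)$. At $w_i$, the algebra $Z$ is an unramified field and $D$ is a non-zero unramified class. So all elements of $N(Z^*)\Nrd(D)$ have even value. Thus (\ref{test}) holds, and $|G(F)/R|\geq2^r$.
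\end{example}

\section{The local-global principle}

\noindent{\bf Proof of Theorem \ref{hasse}:} Only the unitary and orthogonal cases need a proof. Call a finite extension $L/F$ \emph{bad} if some $\mu\in L^*$ lies in $M_0(L_w)$ for all $w\in\Omega_L$, but not in $M_0(L)$. Suppose that $F$ is bad.

We first construct a ramified tower of bad fields. Let $L$ and $\mu$ be as above, and let $T$ be a finite set of divisorial valuations of $L$, each with value group $\ZZ$. Let $\pi_k$ be a uniformizer of $k$. Choose a power $\ell\geq2$ of $2$ which divides none of the $w(\pi_k)$ for $w\in T$. Let $\epsilon$ be an odd power of $\pi_k$ with $w(\epsilon)>\ell\,w(4)$. By Corollary \ref{M0} and weak approximation, $M_0(L)$ is dense in $\prod_{w\in T}M_0(L_w)$. So we may assume that $w(\mu-1)>w(\epsilon)$ for $w\in T$. Consider the equation
\[ (t-1)^{\ell-1}(t-\mu)=\epsilon t. \]
The product of its roots is $\mu$. Hence some root $t$ does not lie in $M_0(L')$, where $L'=L(t)$. For every $w\in\Omega_{L'}$ we have
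\[ (\ell-1)\,w(t-1)+w(1-\mu/t)=w(\epsilon). \]
So $w(t-1)$ or $w(1-\mu/t)$ exceeds $w(4)$, and $t$ or $\mu/t$ is a square in $L'_w$. Thus $t\in M_0(L'_w)$, and $L'$ is bad. If $w$ lies above $T$, then $t$ is a unit and $w(t-1)\leq w(\epsilon)<w(\mu-1)$. Hence $w(t-\mu)=w(t-1)=w(\epsilon)/\ell$, and the ramification index of $w$ over $L$ is even.

By Lemma \ref{tower} we may now replace $F$ by a bad field over which one of the following holds. In each case we show that $\mu\in M_0(F)$, which is a contradiction.

\medskip\noindent{\bf Case 1.} \emph{The unitary case, with $\ind D\leq2$.} Let $n_D$ be the norm form of $D$. Over any extension, $\mu\in N(Z^*)\Nrd(D)$ if and only if $n_D\perp-\mu\qf{1,-d}$ is isotropic. So Theorem \ref{lgp} applies.

\medskip\noindent{\bf Case 2.} \emph{The orthogonal case, with $n$ odd and $\ind C\leq4$.} We have $\mu\in M(F)$ by Corollary \ref{lgpM}. So $\mu=N(y)$ with $\cor(y\cup C)=f\cup A$ for some $f\in F^*$. By (\ref{h90}) over $F_w$, the class $f\cup A$ lies in $N(Z^*)\cup A$ locally everywhere. So $f\in N(Z^*)\Nrd(A)$ locally everywhere, and hence over $F$, as in Case 1. Multiplying $y$ by a square, we get $\cor(y\cup C)=0$. Now Lemma \ref{deg4}(2) applies.

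\medskip\noindent{\bf Case 3.} \emph{The orthogonal case, with $n$ even and $\ind C\leq2$.} Again $\mu=N(y)$ with $\cor(y\cup C)=f\cup A=\cor(f\cup C)$. Replacing $y$ by $y/f$, we may assume that $\cor(y\cup C)=0$. Let $n_C$ be the quaternion norm form of $C$, and let $s:Z\to F$ be a linear form with kernel $F$. The transfer $s_*$ induces the corestriction on $I^3$ \cite{Ar}. So $s_*(\qf{1,-y}n_C)$ is hyperbolic, and $s_*(yn_C)\simeq s_*(n_C)$ is isotropic. Its isotropic vectors are Zariski dense in its quadric cone, so one of them, say $z$, has $n_C(z)\in Z^*$. Then $y\,n_C(z)\in F^*$, and $\mu\in M_0(F)$ by (\ref{h90}).\qed

\section{Adjoint groups of type $D_n$}\label{secD}

\subsection{The case of odd $n$}

\noindent{\bf Proof of Theorem \ref{formula}(2) for odd $n$:} We must show that (\ref{rhoD}) is injective. An element of its kernel is represented by some $N(y)$ with $\cor(y\cup C)=0$. By Theorem \ref{hasse} it suffices to prove that $N(y)\in M_0(K)$ for $K=F_w$. If $\ind C\leq4$ over $K$, this is Lemma \ref{deg4}(2).

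Otherwise Lemmas \ref{nondiv}, \ref{wild} and \ref{ram} show that $w$ is divisorial, that $C$ is tame, and that $Z$ is split or unramified over $K$. For a tame class $\beta+(\psi,\pi)$, let $U_\psi$ be the group of norms of units from the unramified extension defined by $\psi$. The class is unramified over that extension, so $U_\psi$ consists of reduced norms.

Suppose that $Z$ is split. Write $C=(\gamma,-\gamma)$ with $\gamma=\beta+(\psi,\pi)$, and $y=(y_1,y_2)$. Then $y_0=y_1/y_2$ equals $N(y)$ up to a square, and $y_0\cup\gamma=0$. Over the extension defined by $\psi$ this gives $w(y_0)\beta_\psi=0$. By (\ref{tame}) we may divide $y_0$ by a reduced norm and assume that it is a unit. Then $(\psi,\bar y_0)=0$, so $y_0\in U_\psi\subset\Nrd(\gamma)$.

Suppose that $Z$ is a field, and write $C=\beta+(\psi,\pi)$ with $\pi\in K$. Multiplying $y$ by a power of $\pi$, we may assume that it is a unit. Then $y\cup C=y\cup(\psi,\pi)$. The class $(\psi,\pi)$ has index at most $4$ and zero corestriction, and its reduced norms lie in $K^*U_\psi$. By Lemma \ref{deg4}(2), $N(y)\in K^{*2}N(U_\psi)\subset M_0(K)$.\qed

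\begin{corollary}\label{Dodd}
If $G$ is of type ${}^1D_n$ with $n$ odd, then $G(F)/R=(1)$.
\end{corollary}

\begin{proof}
Here $N(Z^*)=F^*$, so $\cR(A,C)=0$.
\end{proof}

\begin{example}\label{exDodd}
For $m=1$ the group of Example \ref{exA} has type ${}^2D_3$. It comes from a skew-hermitian form of rank $3$ over $(a,c)$. Adding hyperbolic planes changes neither $M(F)$ nor $M_0(F)$. So we get groups of type ${}^2D_n$ with $|G(F)/R|\geq2^r$ for all odd $n\geq3$.
\end{example}

\subsection{The case of even $n$}

\begin{proposition}\label{multD}
In the orthogonal case, if $y\in Z^*$ and $\cor(y\cup C)\in F^*\cup A$, then $N(y)\in M(F)$.
\end{proposition}

\begin{proof}
By Corollary \ref{lgpM} and Lemma \ref{ind2}, we may work over a field $K=F_w$ over which $A$ has index $4$. By Lemmas \ref{wild} and \ref{nondiv}, $w$ is divisorial and $A=\beta+(\psi,\pi)$ is tame. By (\ref{tame}), $\psi$ defines an unramified quadratic extension $L=K(\sqrt u)$, and $A_L$ is the class of an unramified quaternion division algebra $Q$.

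Let $\sigma$ be adjoint to a form $h$ over a division algebra with orthogonal involution $(\Delta,\theta)$. Let $g$ be the anisotropic part of $\qf{1,-N(y)}h$, and suppose that $g\neq0$. It has even rank and Clifford components $0$ and $A$. By Lemma \ref{ind2} it is hyperbolic over $L$. So it admits a skew-symmetric endomorphism with square $u$ (Theorem 3.3, \cite{BST}). This makes $g$ the trace form $\tr(g')$ of a hermitian form $g'$ over $\Delta\otimes L$, for the unitary involution extending $\theta$.

By Morita equivalence we view $g'$ as a form over $Q$. It has the same rank as $g$. For any unitary form $g''$ over $Q$, the form $\tr(g'')$ has trivial discriminant and Clifford components $D(g'')$ and $D(g'')+A$. Indeed, after splitting $A$ generically, this is the usual formula for the trace form of a hermitian form over $L/K$. Thus $D(g')\in\{0,A\}$. As $g'$ has even rank, $D(g')_L=0$. Therefore $D(g')=0$.

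Write $g'$ as a sum of forms $\pi^{e_i}g_i$, where $g_i$ has rank one and a unit entry. Then $D(g_i)$ is unramified, so the quaternion algebra $D(g_i)+A$ is ramified. The reduced norms of the first include all units, and those of the second include a uniformizer. So every element of $K^*$ is a multiplier of $\tr(g_i)$. We may therefore remove the factors $\pi^{e_i}$ without changing $\tr(g')$ or $D(g')$. Now $g'$ has unit entries, even rank and trivial discriminant. It is hyperbolic by Lemma \ref{residue}(1). This contradicts the anisotropy of $g$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{formula}(2) for even $n$:} By Theorem \ref{mpt}, Proposition \ref{multD} and (\ref{h90}),
\[
G(F)/R\simeq\{y\in Z^*:\cor(y\cup C)\in F^*\cup A\}/F^*Z^{*2}\Nrd(C).
\]
Since $\cor(f\cup C)=f\cup A$ for $f\in F^*$, every class has a representative with $\cor(y\cup C)=0$. By (\ref{kernel}), the kernel of $y\mapsto y\cup C$ is $Z^{*2}\Nrd(C)$. The formula follows.\qed

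\medskip
In the next two examples we keep the notation of Lemma \ref{data} and (\ref{test}).

\begin{example}\label{ex1D}
Consider the algebra
\[
\Delta=(a,b)\otimes(c,\lambda)\simeq(a,bc)\otimes(c,a\lambda)\simeq(b,a\lambda)\otimes(bc,\lambda).
\]
Let $h_1,h_2,h_3$ be forms of rank one whose adjoint involutions are the products of the canonical involutions in these three decompositions. For $w\in S$, the element $-1$ is a square in $F_w$. So in each decomposition $\lambda$ is a product of reduced norms of the two factors over $F_w$. Hence $\lambda$ is a multiplier of each $h_j$ over $F_w$.

The forms $h_1\perp h_2$ and $h_1\perp h_2\perp h_3$ have trivial discriminant. Their Clifford components are, respectively,
\[
(a,c),\quad (a,bc)+(c,\lambda)\qquad\text{and}\qquad(a,c)+(b,a\lambda),\quad (a,c)+(bc,\lambda).
\]
Put $K=F_{w_i}$. These four classes become non-zero unramified classes over the unramified extensions $K$, $K(\sqrt c)$, $K(\sqrt b)$ and $K(\sqrt{bc})$, respectively. So their reduced norms have even value, and (\ref{test}) holds for both forms. The groups have types ${}^1D_4$ and ${}^1D_6$. Adding hyperbolic planes, we get groups of type ${}^1D_{2m}$ with $|G(F)/R|\geq2^r$ for all $m\geq2$.
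\end{example}

\begin{example}\label{ex2D}
We change the discriminant in Example \ref{ex1D} without changing the forms at the valuations in $S$. Choose the involution on $\Delta$ so that $h_1=\qf1$. Let $i,j$ and $i',j'$ be standard generators of $(a,b)$ and $(c,\lambda)$. The \'etale algebra $E=F[i\otimes i',j\otimes j']$ has degree $4$ and consists of symmetric elements. By Lemma \ref{data}(4) it splits completely at a pole $P$ of $x$.

Choose $s_0\in E^*$ whose norm has odd order at $P$. After multiplying $s_0$ by a polynomial in $x$, we may assume that it is integral over $k[x]$ and has a pole at each of the four places above $P$. Choose $\delta\in k^*$ such that $\delta s_0/4p$ is integral over $\mathcal O_k[x]$, and put $s=1+\delta s_0$.

The element $\Nrd(s)=N_{E/F}(s)$ has odd order at $P$, so $\qf s$ has non-trivial discriminant. For $w\in S$ we have $w(x)\geq0$. So $s$ is a square in $E\otimes F_w$, and $\qf s\simeq h_1$ over $F_w$. Replacing $h_1$ by $\qf s$ therefore preserves (\ref{test}). We get groups of type ${}^2D_{2m}$ with $|G(F)/R|\geq2^r$ for all $m\geq2$.
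\end{example}

\noindent{\bf Proof of Theorem \ref{main}:} Part (2) follows from Theorem \ref{merk}, Proposition \ref{split}(2), and Corollaries \ref{Aodd} and \ref{Dodd}. In the remaining types $G(F)/R$ is a subquotient of $F^*/F^{*2}$, and it is finite by Theorem \ref{formula} and Proposition \ref{finite}. This proves (1). Part (3) is given by Examples \ref{exA}, \ref{exDodd}, \ref{ex1D} and \ref{ex2D}.\qed

\begin{thebibliography}{KMRT}

\bibitem[Ar]{Ar} J. K. Arason, \emph{Cohomologische Invarianten quadratischer Formen}, J. Algebra 36 (1975).

\bibitem[A]{A} M. Archita, \emph{Rational equivalence on adjoint groups of type ${}^1D_n$ over field $\QQ_P(X)$}, arXiv:2408.15528.

\bibitem[AB1]{AB1} M. Archita, K. J. Becher, \emph{Similitudes over fields with $I^4=0$}, arXiv:2602.22147.

\bibitem[AB2]{AB2} M. Archita, K. J. Becher, \emph{Non-$R$-trivial proper projective similitudes in type $A_3\equiv D_3$}, arXiv:2605.09110.

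\bibitem[BP]{BP} E. Bayer-Fluckiger, R. Parimala, \emph{Galois cohomology of the classical groups over fields of cohomological dimension $\leq2$}, Invent. Math. 122 (1995).

\bibitem[BST]{BST} E. Bayer-Fluckiger, D. B. Shapiro, J.-P. Tignol, \emph{Hyperbolic involutions}, Math. Z. 214 (1993).

\bibitem[Be]{Be} G. Berhuy, \emph{Cohomological invariants of quaternionic skew-hermitian forms}, Arch. Math. 88 (2007).

\bibitem[BMT]{BMT} G. Berhuy, M. Monsurr\`o, J.-P. Tignol, \emph{Cohomological invariants and R-triviality of adjoint classical groups}, Math. Z. 248 (2004).

\bibitem[HHK]{HHK} D. Harbater, J. Hartmann, D. Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. 178 (2009).

\bibitem[Ha]{Ha} G. Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. reine angew. Math. 274/275 (1975).

\bibitem[JW]{JW} B. Jacob, A. Wadsworth, \emph{Division algebras over Henselian fields}, J. Algebra 128 (1990).

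\bibitem[K]{K} K. Kato, \emph{A Hasse principle for two dimensional global fields}, J. reine angew. Math. 366 (1986).

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The Book of Involutions}, AMS Colloquium Publications 44, 1998.

\bibitem[Me]{Me} V. Mehmeti, \emph{Patching over Berkovich curves and quadratic forms}, Compos. Math. 155 (2019).

\bibitem[M]{M} A. S. Merkurjev, \emph{R-equivalence and rationality problem for semisimple adjoint classical algebraic groups}, Publ. Math. IH\'ES 84 (1996).

\bibitem[MPT]{MPT} A. S. Merkurjev, R. Parimala, J.-P. Tignol, \emph{Invariants of quasi-trivial tori and the Rost invariant}, St. Petersburg Math. J. 14 (2003).

\bibitem[MT]{MT} A. S. Merkurjev, J.-P. Tignol, \emph{The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. reine angew. Math. 461 (1995).

\bibitem[PPS]{PPS} R. Parimala, R. Preeti, V. Suresh, \emph{Local-global principle for reduced norms over function fields of $p$-adic curves}, Compos. Math. 154 (2018).

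\bibitem[PSu1]{PSu1} R. Parimala, V. Suresh, \emph{Period-index and $u$-invariant questions for function fields over complete discretely valued fields}, Invent. Math. 197 (2014).

\bibitem[PSu2]{PSu2} R. Parimala, V. Suresh, \emph{Rost injectivity for classical groups over function fields of curves over local fields}, arXiv:2410.15598.

\bibitem[P]{P} R. Preeti, \emph{Classification theorems for hermitian forms, the Rost kernel and Hasse principle over fields with $cd_2(k)\leq3$}, J. Algebra 385 (2013).

\bibitem[PS0]{PS0} R. Preeti, A. Soman, \emph{Adjoint groups over $\QQ_p(X)$ and R-equivalence}, J. Pure Appl. Algebra 219 (2015).

\bibitem[PS1]{PS1} R. Preeti, A. Soman, \emph{Adjoint groups over $\QQ_p(X)$ and R-equivalence -- revisited}, arXiv:1512.02480.

\bibitem[Sa]{Sa} D. J. Saltman, \emph{Division algebras over $p$-adic curves}, J. Ramanujan Math. Soc. 12 (1997); correction, 13 (1998).

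\end{thebibliography}

\end{document}
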